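\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Nn}{\mathcal N}
\newcommand{\GB}{(G,\mathcal B)}

\begin{document}

\title{The Structure of Quasi-Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-graphic matroid lies between the lift matroid and the frame matroid of a biased graph. We prove that it can be far from both only for a topological reason. There is an absolute constant $k$ such that, for every connected quasi-graphic matroid and every framework for it, either the rank function is within $k$ of that of the frame matroid, or it is within $k$ of that of the lift matroid, or the framework embeds in the torus or the Klein bottle, up to balanced pieces attached at three or fewer vertices, with all contractible cycles balanced.

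We also construct, for every non-trivial group $\Gamma$, an infinite antichain of quasi-graphic matroids with $\Gamma$-gainable frameworks. This disproves a conjecture of Brettell, Campbell, Funk, and Mayhew.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Context and motivation}

A \emph{biased graph} $\GB$ is a graph with a set $\Bb$ of \emph{balanced} cycles, such that no theta subgraph has exactly two balanced cycles. A subgraph is balanced if all its cycles are. Zaslavsky \cite{Zas} defined two matroids on $E(G)$, the frame matroid and the lift matroid. If $G[X]$ has $c$ components, of which $u$ are unbalanced, then their rank functions are
\[
r_F(X)=|V(X)|-c+u,\qquad r_L(X)=|V(X)|-c+\min(u,1).
\]
The quasi-graphic matroids of Geelen, Gerards, and Whittle \cite{GGW} include both kinds.

Bowler, Funk, and Slilaty \cite[Theorem 1.1 and Section 5.1]{BFS} described these matroids as follows, and the reader may take the description as a definition. A partition $(\Bb,\Ll,\Ff)$ of the cycles of $G$ is a \emph{proper tripartition} if $\GB$ is a biased graph and no cycle in $\Ll$ is vertex-disjoint from a cycle in $\Ff$. Every proper tripartition gives a quasi-graphic matroid $M=M(G,\Bb,\Ll,\Ff)$ with \emph{framework} $G$, in which
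\begin{equation}\label{eq:rank}
r_M(X)=\begin{cases} r_F(X)&\text{if $X$ contains a cycle in $\Ff$,}\\ r_L(X)&\text{otherwise.}\end{cases}
\end{equation}
Every connected quasi-graphic matroid with framework $G$ has this form.

This leaves the question of which proper tripartitions exist. Three infinite families in which both $\Ll$ and $\Ff$ contain a pair of disjoint cycles are given in \cite[Section 3]{BFS}. In two of them, deleting one vertex leaves a frame or lift matroid. The third comes from graphs on the torus, and its members can be arbitrarily far from both. We show that the torus and the Klein bottle account for all such behaviour.

For $U\subseteq V(G)$, the \emph{torso} on $U$ is the simple graph with vertex set $U$ in which two vertices are adjacent if $G$ has a path between them with no internal vertex in $U$. A cycle of $G$ with at least three vertices in $U$ \emph{projects} to the cycle of the torso that visits those vertices in the same order. We say that $\GB$ \emph{lies on} a surface $S$ if, for some $U$,
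\begin{itemize}
\item every component of $G-U$ has at most three neighbours in $U$, and
\item the torso has an embedding in $S$ in which every triangle is contractible, and every unbalanced cycle of $G$ projects to a non-contractible cycle.
\end{itemize}

\begin{theorem}\label{thm:main}
There is an integer $k$ with the following property. Let $M$ be a connected quasi-graphic matroid with framework $G$, and let $\Bb$ consist of the cycles of $G$ that are circuits of $M$. Then one of the following holds.
\begin{enumerate}
\item $0\le r_F(X)-r_M(X)\le k$ for all $X\subseteq E(M)$.
\item $0\le r_M(X)-r_L(X)\le k$ for all $X\subseteq E(M)$.
\item $\GB$ lies on the torus or on the Klein bottle.
\end{enumerate}
\end{theorem}

We prove it in the following form. Throughout, ``disjoint'' subgraphs are vertex-disjoint.

\begin{theorem}\label{thm:trip}
There is an integer $k$ such that, if $(\Bb,\Ll,\Ff)$ is a proper tripartition of the cycles of $G$ and each of $\Ll$ and $\Ff$ contains $k$ disjoint cycles, then $\GB$ lies on the torus or on the Klein bottle.
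\end{theorem}

No assumption is made on $\Bb$; in particular, it need not come from a group labelling. We do not compute $k$. By \cite[Example 3]{BFS}, which is defined on complete graphs, Theorem \ref{thm:trip} is false for $k=2$. We conjecture that it is true for $k=3$.

\begin{corollary}\label{cor:dense}
If the matroid $M$ of Theorem \ref{thm:main} is simple and vertically $4$-connected, and has more than $3r(M)$ elements, then (1) or (2) holds.
\end{corollary}

\subsection{Intermediate matroids}
Zaslavsky \cite[Problem 4.3]{Zas} asked which matroids lie between the lift and frame matroids of a biased graph in the weak order. When the graph is $2$-connected, they are exactly the matroids of proper tripartitions \cite[Section 6]{BFS}. Thus, unless a $2$-connected biased graph lies on the torus or the Klein bottle, each of its intermediate matroids is within a bounded distance of one of the two extremes.

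\subsection{Surfaces and disjoint cycles}
The closest earlier result we know is the theorem of Lov\'asz and Slilaty \cite{Sli} on signed graphs with no two disjoint unbalanced cycles, which Chen and Pivotto \cite{CP} extended to biased graphs. There, a requirement that cycles meet leads to the projective plane. Theorem \ref{thm:trip} is a counterpart for the two surfaces of Euler characteristic zero.

Several of our tools are borrowed. We attach paths to a wall, sort them into series, nested, and crossing families, and reroute one family along another, as do Huynh, Joos, and Wollan \cite{HJW}. The surgery in Section \ref{sec:grids} is the classical way of simplifying intersecting curves on a surface; see \cite{Lic}. The particular difficulty here is that rerouting a cycle can move it from $\Ll$ to $\Ff$. Its membership can be tracked only while some other unbalanced cycle stays disjoint from it.

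\subsection{Gainable frameworks}
A biased graph is \emph{$\Gamma$-gainable} if its oriented edges can be labelled from the group $\Gamma$ so that the balanced cycles are those with trivial product. Brettell, Campbell, Funk, and Mayhew \cite[Conjecture 1.8]{BCFM} conjectured that, for finite $\Gamma$, the class of quasi-graphic matroids with $\Gamma$-gainable frameworks has finitely many excluded minors and contains no infinite antichain. In Section \ref{sec:examples} we show that the second assertion fails for every non-trivial group. The counterexamples satisfy Theorem \ref{thm:main}(1) with $k=1$.

\section{Balanced subgraphs and small separations}

From now on $G$ has a proper tripartition. The \emph{bias} of a cycle says whether it is balanced. The \emph{type} of an unbalanced cycle is $\Ll$ or $\Ff$. Two disjoint unbalanced cycles form a \emph{bracelet}, and each is a \emph{partner} of the other. Partners have the same type. A \emph{minor} of $G$ is obtained by deletions and by contracting non-loop edges. It inherits a proper tripartition \cite[Section 4.2]{BFS}.

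\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item A subgraph that misses a cycle in $\Ll$ and a cycle in $\Ff$ is balanced.
\item Let $P$ be a path with distinct ends $u,v$, and let $H$ be a balanced subgraph having only $u$ and $v$ in common with $P$. Then all cycles formed by $P$ and a $u$--$v$ path of $H$ have the same bias.
\item Let $H$ be a $2$-connected subgraph drawn in the plane. If all its bounded faces are balanced, then $H$ is balanced. If exactly one is unbalanced, then the outer cycle is unbalanced.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), an unbalanced cycle could have neither type. For (2), let $Q,Q'$ be $u$--$v$ paths in $H$. Reroute $Q$ along the first excursion of $Q'$ from $Q$. The theta property shows that the bias is unchanged, and the common initial segment of the two paths has grown. Repeat until they coincide. For (3), split the disc bounded by a cycle along a path through its interior, and use induction and the theta property.
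\end{proof}

We often use (2) to reroute one cycle of a bracelet while its partner stays fixed. This preserves the type.

Suppose we have $k$ disjoint cycles of each type, and let $Z$ be a set of fewer than $k$ vertices. Those of the $2k$ cycles that miss $Z$ all lie in one component of $G-Z$, which we call the \emph{large} component. By Lemma \ref{lem:basic}(1), deleting the large component from $G$ leaves a balanced graph.

\begin{lemma}\label{lem:torso}
Suppose $G$ has $k\ge5$ disjoint cycles of each type. Then there are a set $U\subseteq V(G)$ and a proper tripartition of the torso on $U$ such that:
\begin{enumerate}
\item every component of $G-U$ has at most three neighbours;
\item the torso is $4$-connected and has $k$ disjoint cycles of each type;
\item every unbalanced cycle of $G$ projects to an unbalanced cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is not $4$-connected, it has a connected set $K$ whose neighbourhood $Z$ has size at most three, such that $K$ is not the large component of $G-Z$. Then $G[K\cup Z]$ is balanced. Delete $K$ and add a new edge between each pair of vertices in $Z$.

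If $|Z|\ge2$, fix a tree whose leaves are the vertices of $Z$ and whose other vertices form a non-empty subset of $K$. A cycle with one new edge $uv$ is classified as if that edge were the $u$--$v$ path in the tree. A cycle with exactly two new edges $uw,wv$ is classified as if they were replaced by the new edge $uv$. The new triangle, if there is one, is balanced.

A theta that does not contain the new triangle corresponds to a theta of $G$. In a theta that contains it, the other two cycles have the same bias by definition. Disjoint cycles correspond to disjoint cycles of $G$, since at most one of them uses new edges. So the new tripartition is proper.

By Lemma \ref{lem:basic}(2), an unbalanced cycle of $G$ stays unbalanced when its passages through $K$ are replaced by new edges. In a family of disjoint unbalanced cycles at most one meets $K$, and the others fix its type. So we still have $k$ disjoint cycles of each type.

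Repeat until the graph is $4$-connected. At every stage, the neighbours of each component of the deleted part form a clique of size at most three. Finally delete loops and parallel edges. Cycles of length at most two are balanced, so this does no harm.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:surfaces}
Suppose $\GB$ lies on the torus. The cycles of a bracelet have homotopic projections, so any assignment of types to homotopy classes gives a proper tripartition. This is essentially \cite[Example 5]{BFS}.

On the Klein bottle there is one class of two-sided non-separating simple closed curves, and these meet all other non-contractible simple closed curves. So we get a proper tripartition by giving one type to the unbalanced cycles in this class, and the other type to the remaining unbalanced cycles.
\end{example}

\begin{example}\label{ex:grid}
The quotient of $\mathbb R^2$ by the group generated by
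\[
(x,y)\mapsto(x,y+2t)\qquad\text{and}\qquad(x,y)\mapsto(x+2t,\pm y)
\]
is a torus or a Klein bottle, according to the sign. The image of the integer grid is a \emph{$t$-grid}. A $t$-grid with a proper tripartition is \emph{mixed} if the lines $x=0$ and $x=t$ form a bracelet of one type, and the lines $y=0$ and $y=t$ form a bracelet of the other.

Take $\Bb$ to be the set of contractible cycles. Example \ref{ex:surfaces} then gives mixed $t$-grids with more than $t$ disjoint cycles of each type. So on both surfaces there are matroids for which (1) and (2) of Theorem \ref{thm:main} fail.
\end{example}

The next example uses the graphs and the tightening operation of Chen and Whittle \cite{CW}. The idea of tightening two complementary sets is taken from Chen and Geelen \cite{CG}.

\begin{proposition}\label{prop:antichain}
For every non-trivial group $\Gamma$, there is an infinite antichain of quasi-graphic matroids with $\Gamma$-gainable frameworks.
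\end{proposition}

\begin{proof}
For even $n\ge4$, let $G_n$ have vertex set $\mathbb Z_n\times\{0,1\}$, with an edge from $(i,a)$ to $(i+1,b)$ for all $i,a,b$. Fix $g\ne1$ in $\Gamma$. Label this edge $g$ if $i=0$, and $1$ otherwise. The resulting frame matroid $F_n$ is representable over $\mathbb C$, because $\langle g\rangle$ embeds in $\mathbb C^\times$.

An unbalanced cycle meets every set $\{i\}\times\{0,1\}$. So a bracelet consists of two complementary $n$-cycles, and each cycle has at most one partner. The edges with $a=b$ form a bracelet $P_n$, and the other edges form a bracelet $Q_n$. Put their four cycles in $\Ll$, and all other unbalanced cycles in $\Ff$. This tripartition is proper; let $M_n$ be its matroid. By \eqref{eq:rank}, the rank functions of $M_n$ and $F_n$ differ only on $P_n$ and $Q_n$, where that of $M_n$ is smaller by one.

Let $A,B$ be the cycles of $P_n$. Let $C$ be the $n$-cycle with second coordinates $0,0,1,\dots,1$, and let $D$ be its partner. As in \cite[Section 4.1]{BFS}, Ingleton's inequality \cite{Ing} fails in $M_n$:
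\begin{multline*}
r(A\cup B)+r(A\cup C)+r(A\cup D)+r(B\cup C)+r(B\cup D)=8n-1\\
<8n=r(A)+r(B)+r(A\cup B\cup C)+r(A\cup B\cup D)+r(C\cup D).
\end{multline*}
Of the five sets on the left, only $P_n$ has $2n$ elements. By symmetry there is a similar violation for $Q_n$.

Suppose $M_m\cong M_n/I\backslash J$ with $m<n$, where $I$ is independent and $J$ is coindependent. Since $P_n$ and $Q_n$ are complementary, at most one subset $X$ of this minor has $X\cup I\in\{P_n,Q_n\}$. Comparing with $F_n/I\backslash J$, we see that $M_m$ becomes representable when the rank of at most one set, of size $2m$, is increased. To repair both violations in $M_m$, that set would have to be both $P_m$ and $Q_m$.
\end{proof}

\section{Walls and diagrams}\label{sec:diagrams}

The proof of Theorem \ref{thm:trip} has three stages. In this section we realise both types using a single wall and a single family of disjoint paths attached to it. In Section \ref{sec:grids} we obtain a mixed grid from this, and in Section \ref{sec:embed} we extend the embedding of the grid to the whole graph.

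In Ramsey-type arguments, ``many'' means a number that can be made as large as required by increasing the parameter in the hypothesis. ``Few'' means a number bounded independently of that parameter.

\subsection{A wall avoided by both types}

A \emph{$w$-wall} is a subdivision of the usual brick wall with $w$ rows and $w$ columns. Its \emph{nails} are the top ends of its columns. We use the grid theorem in this form \cite{RST}: for every $w$ and every tangle of sufficiently large order, there is a $w$-wall such that no row lies in the small side of a separation of order less than $w$.

\begin{lemma}\label{lem:wall}
For every $h$ there is a $k$ such that the following holds. If $G$ has $k$ disjoint cycles of each type, then it has a balanced wall $W$ and, in $G-V(W)$, $h$ disjoint cycles of each type. Moreover, for each of these $2h$ cycles there are $h$ disjoint paths from the nails to the cycle that are otherwise disjoint from $W$.
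\end{lemma}

\begin{proof}
Let $c$ be large in terms of $h$, let $r=8c$, and let $k=4(2r+1)h$. Each of the $2k$ given cycles meets all $k$ of the other type. So we can greedily partition its vertices into paths, called \emph{blocks}, each meeting at least $r$ and at most $2r$ of the given cycles of the other type. By symmetry, assume there are at least as many $\Ff$-blocks as $\Ll$-blocks. Form a graph $\Omega$ on the blocks by joining each $\Ff$-block to $r$ of the $\Ll$-blocks that it meets, taken from distinct cycles.

Choose $h$ cycles of each type at random, and discard all blocks that meet a chosen cycle. A block is discarded with probability at most $(2r+1)h/k=1/4$. So for some choice at least half the edges of $\Omega$ survive, and the surviving graph has average degree at least $4c$. By Mader's theorem \cite{Mad} it has a $c$-connected subgraph $\Omega'$. Let $D$ be the union of the blocks of $\Omega'$. It misses the chosen cycles, so it is balanced.

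A vertex lies in at most two blocks. So, for a separation of $D$ of order less than $c/6$, the blocks of $\Omega'$ that miss the separator all lie on one side. Some block misses any three such separators, so these sides define a tangle. Let $W_0\subseteq D$ be a large wall given by the grid theorem.

If $|Z|\le2h$, then the rows of $W_0$ and the blocks of $\Omega'$ that miss $Z$ lie in one component of $G-Z$. As $\Omega'$ has blocks from at least $c$ different $\Ll$-cycles, this is the large component.

Take $4h^2+1$ disjoint $(2h+1)$-subwalls $W_i$, side by side along the bottom of $W_0$. Call $W_i$ \emph{bad} for a chosen cycle $C$ if the required paths do not exist. Then, by Menger's theorem, a set $Z_i$ of fewer than $h$ vertices meets all paths from the nails of $W_i$ to $C$ that otherwise avoid $W_i$. It suffices to show that at most $2h$ subwalls are bad for $C$.

Suppose not. Each $Z_i$ meets fewer than $h$ subwalls, so there are bad subwalls $W_i,W_j$ with $Z_i\cap V(W_j)=Z_j\cap V(W_i)=\emptyset$. Both $C$ and $W_i$ meet the large component of $G-(Z_i\cup Z_j)$. Take a shortest path in that component from $C$ to $W_i\cup W_j$; say it ends in $W_j$. There are $h$ disjoint paths from the nails of $W_j$ to those of $W_i$ through the upper part of $W_0$, and one of them misses $Z_i$. Continuing through $W_j$ and along this path contradicts the choice of $Z_i$.
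\end{proof}

\subsection{Diagrams}

Fix a balanced wall $W$. Number its nails from left to right, and its rows downwards from $0$. For nails $i<j$, the \emph{chord} $ij$ is the path that descends column $i$ to row $j-i$, follows that row, and ascends column $j$. Its \emph{span} is the interval $[i,j]$. Two paths with four distinct nails as ends \emph{cross} if their ends alternate. Chords with distinct ends are disjoint exactly when they do not cross. We may therefore picture the nails on a circle.

A \emph{handle} is a path between two nails that has nothing else in common with $W$. A \emph{free cycle} is an unbalanced cycle disjoint from $W$. A \emph{diagram} is a set of disjoint handles and free cycles. A \emph{curve} of a diagram is one of its free cycles, or a cycle composed alternately of its handles and of chords. The span of a curve is the union of the spans of its chords.

For a handle $x$, let $[x]$ be the curve formed by $x$ and one chord. We call $x$ balanced or unbalanced according to the bias of $[x]$.

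\begin{lemma}\label{lem:handles}
Consider a cycle in the union of $W$ and some disjoint handles. If it uses no unbalanced handle, then it is balanced. If it uses exactly one, then it is unbalanced.
\end{lemma}

\begin{proof}
For cycles with at most one handle, use Lemma \ref{lem:basic}(2). Any other cycle meets $W$ in at least two disjoint paths. Join two of these by a shortest path in $W$. This gives a theta whose other two cycles partition the handles into non-empty sets, and the result follows by induction.
\end{proof}

A diagram is \emph{rich} if two of its curves form a bracelet. The following bracelets are called \emph{simple}.
\begin{itemize}
\item[(S1)] The handles $x,y$ are unbalanced and do not cross. The curves are $[x]$ and $[y]$.
\item[(S2)] The handle $x$ is unbalanced, and $y,z$ both cross $x$. One curve is $[x]$. The other uses $y$ and $z$ and has one chord on each side of the chord of $x$. It is required to be unbalanced, which is automatic if exactly one of $y,z$ is.
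\item[(S3)] The handles $x,y$ are unbalanced, $g,g'$ are balanced, and their ends have cyclic order $x_1,y_1,g_1,g_1',g_2,g_2',x_2,y_2$. One curve uses $x,g'$ and the chords $x_1g_1'$, $g_2'x_2$. The other uses $y,g$ and the chords $y_1g_1$, $g_2y_2$.
\end{itemize}
A pair of handles is \emph{irregular} if both are unbalanced and they do not cross, or if they cross and at least one is balanced.

\begin{lemma}\label{lem:rich}
Every rich diagram has a rich subdiagram with at most four members. A rich diagram with no free cycle and no irregular pair has a bracelet (S2) whose three handles are unbalanced.
\end{lemma}

\begin{proof}
If there is a free cycle, then by Lemma \ref{lem:handles} there is a second free cycle or an unbalanced handle, and two members suffice. Otherwise there are at least two unbalanced handles. If two of them do not cross, we have (S1). If they all cross and a balanced handle crosses one of them, we have (S2). Failing that, two crossing balanced handles give (S3).

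So assume there is no irregular pair. Draw $W$ and the balanced handles in a disc, and the unbalanced handles through a crosscap. This is an embedding in the projective plane. One cycle of a bracelet is contractible, so it uses a positive even number of unbalanced handles. Its partner uses at least one more, so there are at least three.

By Lemma \ref{lem:basic}(3), the disc bounded by the contractible cycle contains an unbalanced face. By Lemma \ref{lem:handles}, this face lies between two consecutive unbalanced handles $y,z$. Let $x$ be a third unbalanced handle. The rest of the face boundary consists of two paths in the balanced part of the drawing, one on each side of the chord of $x$. Replacing these paths by chords, using Lemma \ref{lem:basic}(2), gives (S2).
\end{proof}

A diagram is \emph{$n$-robust} if it remains rich whenever at most $n$ members are deleted. Every $n$-robust diagram has an $n$-robust subdiagram with at most $4^{n+2}$ members. To see this, take a rich subdiagram with at most four members, delete each of these in turn, and apply induction on $n$.

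\subsection{Certificates}

We now show that every sufficiently robust diagram contains one of three regular configurations.

A \emph{bundle} is a set of handles, pairwise crossing or pairwise nested, whose left ends all precede their right ends. Its two \emph{intervals} are the smallest intervals containing its left ends and its right ends. Bundles are \emph{separate} if all their intervals are disjoint. A bounded number of large bundles can be made separate by repeatedly halving them.

A \emph{long handle} is a handle, or a path consisting of two handles and a \emph{joining chord}. A \emph{gadget} is a crossing pair of disjoint long handles such that
\begin{itemize}
\item the smallest interval containing their four ends, called the \emph{base}, misses the spans of the joining chords, and
\item each long handle forms a balanced curve with the chord between its ends.
\end{itemize}
The span of a gadget is the union of its base and the spans of its joining chords.

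If we delete the joining chords of some gadgets with disjoint spans, then all nails outside the spans of these chords remain in one component of $W$. The proof of Lemma \ref{lem:handles} uses only that $W$ is connected and balanced. So when we use only those nails, the long handles of these gadgets may be treated as balanced handles.

An \emph{$m$-certificate} in a diagram is one of the following configurations, subject to the requirement that the bracelets listed as its \emph{instances} all have the same type. This is the type of the certificate.
\begin{itemize}
\item[(C1)] There are $m$ unbalanced curves with disjoint spans, each using at most two handles. Any two of them form an instance.
\item[(C2)] There are separate bundles of size $m$, one for each handle named in one of (S1)--(S3). Every choice of one handle from each bundle gives a bracelet of that form, and these are the instances.
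\item[(C3)] There are $m$ pairwise crossing unbalanced handles, and $m$ gadgets whose spans are disjoint and contain no end of those handles. Any two of the handles and one gadget form an instance, as in (S3).
\end{itemize}
Deleting one member of the diagram leaves an $(m-1)$-certificate of the same type.

\begin{lemma}\label{lem:cert}
For every $m\ge2$ there is an $n(m)\ge m$ such that every $n(m)$-robust diagram has an $m$-certificate.
\end{lemma}

\begin{proof}
By Ramsey's theorem it suffices to find a large configuration, ignoring the requirement on types. Many free cycles give (C1), so we may delete all free cycles.

By robustness there are many unbalanced handles. So many of them have disjoint spans or form a bundle. The first case gives (C1). A nested bundle, split in half, gives (C2) of form (S1). We may thus assume that every large set of unbalanced handles contains a large crossing bundle.

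\smallskip\noindent\emph{Case 1: there are many disjoint irregular pairs $(p_i,q_i)$.}
By Ramsey's theorem, assume that the biases of $p_i$ and $q_i$ do not depend on $i$, and that the relative order of the ends of $p_i,q_i,p_j,q_j$ is the same for all $i<j$. Then the four sequences of ends are monotone and fall into \emph{clusters}. Different clusters occupy disjoint intervals. Within a cluster, read in a suitable direction, the ends of index $i$ precede those of index $i+1$.

Suppose first that $(p_i,q_j)$ is irregular for all $i<j$, or for all $i>j$. Take the $p_i$ from one half of the indices and the $q_j$ from the other, so that all these pairs are irregular. If one family has both its ends in the same cluster, then its handles have disjoint spans. They cannot all cross a common handle, so they are unbalanced and give (C1).

Otherwise we have two separate bundles. If both are unbalanced, they give (C2) of form (S1). If exactly one is, we split it in half and get form (S2). If both are balanced, we add a separate crossing bundle of unbalanced handles and split it in half. This gives form (S2) if it crosses one of the other two bundles, and form (S3) if not.

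Now suppose that $(p_i,q_j)$ is irregular only for $i=j$. Then at least two pairs consisting of an end of $p_i$ and an end of $q_i$ lie in a common cluster. For if at most one did, the order of these four ends would be the same as for some $p_i,q_j$ with $i\ne j$. Up to symmetry there are three possibilities, and each gives two crossing long handles.
\begin{itemize}
\item All four ends lie in one cluster. Then $p_i$ crosses $q_i$.
\item Both ends of $q_i$ and just one end of $p_i$ lie in one cluster. Then $p_i$ crosses $q_i$. Join $p_i$ to $p_{i+1}$ by a chord in the other cluster. The resulting long handle crosses $q_i$.
\item Both $p_i$ and $q_i$ run between the same two clusters, with $p_i$ preceding $q_i$ in the first and following it in the second. In the first cluster, join $q_i$ to $p_{i+1}$ and $p_i$ to $p_{i+2}$. The resulting long handles cross in the second.
\end{itemize}
Disjoint triples of consecutive indices give disjoint spans. If many of the long handles form unbalanced curves, we have (C1). Otherwise we have many gadgets, and hence (C3).

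\smallskip\noindent\emph{Case 2: deleting few handles destroys all irregular pairs.}
Delete them. The remaining unbalanced handles $x_1,x_2,\dots$, numbered from left to right, pairwise cross. For $i<j$ there are two curves using just $x_i$ and $x_j$. The \emph{inner} curve joins their left ends and joins their right ends; it misses $[x_l]$ for $l\notin[i,j]$. The \emph{outer} curve misses $[x_l]$ for $i<l<j$.

If many disjoint intervals $[i,j]$ have unbalanced inner curves, we have (C1). Otherwise few indices meet all such intervals. Deleting those handles cuts the sequence into few \emph{runs}, within each of which all inner curves are balanced. Delete the short runs too. The diagram is still rich, so by Lemma \ref{lem:rich} some inner or outer curve on $x_i,x_j$ is unbalanced.

This curve stays unbalanced if $i$ is replaced by an index $i'$ in the same run and on the same side of $j$. Indeed, consider the chords of the old curve, the new curve, and the inner curve on $x_i,x_{i'}$. They form two disjoint connected subgraphs of $W$. By Lemma \ref{lem:basic}(2), these together with $x_i$ and $x_{i'}$ form a balanced graph, and a further application with $P=x_j$ gives the assertion. The same holds for $j$. Hence $i$, $j$, and a suitable third index $l$ can range over three disjoint long subruns. This gives (C2) of form (S2).
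\end{proof}

\subsection{Both types in one diagram}

\begin{theorem}\label{thm:mixed}
For every $m\ge2$ there is a $k$ such that, if $G$ has $k$ disjoint cycles of each type, then some diagram on a balanced wall of $G$ has $m$-certificates of both types.
\end{theorem}

\begin{proof}
Take $W$ from Lemma \ref{lem:wall}, with $h$ large in terms of $m$, and suppose there is no such diagram. For $p>m$, a \emph{$p$-state} is an $n(p)$-robust diagram with at most $4^{n(p)+2}$ members. Its $p$-certificates all have the same type, which we call its type.

\begin{claim}\label{cl:move}
There is a number $s(p)$ with the following property. Let $\Qq$ be a $p$-state. Let $\Nn$ be a set of disjoint paths, each starting at a nail and internally disjoint from $W$, of which more than $s(p)$ meet members of $\Qq$. Then there is a $p$-state of the same type, with no new free cycles, that has either fewer free cycles or fewer edges outside $\bigcup\Nn$.
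\end{claim}

\begin{proof}[Proof of Claim]
Put $n=n(p)$. Ignore the few paths that contain an end of a handle of $\Qq$, and truncate the others where they first meet $\Qq$. If $s(p)$ is large, then by the Erd\H os--Szekeres theorem we find truncated paths $N_1,\dots,N_{2n+6}$ with the following properties. They start, in this order, in an interval containing no end of a handle of $\Qq$. They end on a single member $Q$. If $Q$ is a handle, their last vertices $v_i$ occur along it in order. We construct an $n$-robust diagram $\Qq'$ containing $\Qq-Q$.

Suppose $Q$ is a free cycle. By the theta property, $N_1$, $N_2$, and one of the two arcs of $Q$ between them form an unbalanced handle $x$. Replace $Q$ by $x$. The curve $[x]$ misses every curve of $\Qq-Q$, so robustness is retained.

Suppose $Q$ is a handle, and let $R_i=N_i\cup Q[v_i,v_{i+1}]\cup N_{i+1}$. If every handle $R_i$ is unbalanced, replace $Q$ by $R_1,R_3,R_5,\dots$. These do not cross, so they alone form an $n$-robust diagram.

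If some $R_i$ is balanced, replace $Q$ by the two handles obtained by deleting the interior of $Q[v_i,v_{i+1}]$ and adding $N_i$ and $N_{i+1}$. A curve through $Q$ can use these two handles instead, together with the chord of $R_i$, which crosses no chord of a curve of $\Qq$. Its bias is unchanged, by the theta property. So again robustness is retained.

In the last two cases we have lost a subpath of $Q$ joining two different paths of $\Nn$, and have added only edges of $\bigcup\Nn$. So there are fewer edges outside $\bigcup\Nn$.

Take a $p$-state contained in $\Qq'$. It has the same type as $\Qq$, because $\Qq-Q$ has an $m$-certificate of that type and $\Qq'$ does not have $m$-certificates of both types.
\end{proof}

Put $p=m+1$ and $p'=p+s(p)$. We may assume that $h$ exceeds $s(p)$, $s(p')$, $n(p)+2$, and $n(p')+2$. Any $n(p')+2$ of the $\Ll$-cycles of Lemma \ref{lem:wall} form a $p'$-state of type $\Ll$. While the state has a free cycle $C$, let $\Nn$ consist of the $h$ paths to $C$ given by that lemma. Apply the claim repeatedly until the number of free cycles drops. Eventually we obtain a $p'$-state $\Pp$ of type $\Ll$ with no free cycles. In the same way we obtain a $p$-state $\Qq$ of type $\Ff$ with no free cycles.

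Now apply the claim to $\Qq$ with $\Nn=\Pp$ for as long as possible. At the end, at most $s(p)$ handles of $\Pp$ meet $\Qq$. The other handles of $\Pp$, together with $\Qq$, form a diagram with $p$-certificates of both types. This is a contradiction.
\end{proof}

\section{Mixed grids}\label{sec:grids}

In this section we show that the grids of Example \ref{ex:grid} are unavoidable.

\begin{theorem}\label{thm:grid}
For every $t$ there is a $k$ such that, if $G$ has $k$ disjoint cycles of each type, then $G$ has a mixed $t$-grid as a minor.
\end{theorem}

Theorem \ref{thm:grid} follows at once from Theorem \ref{thm:mixed} and the next two lemmas.

\subsection{Eliminating gadgets}

\begin{lemma}\label{lem:thin}
If $m$ is large enough and a diagram has $m$-certificates of both types, then both are of form (C2).
\end{lemma}

\begin{proof}
Suppose one certificate is of form (C1). Take a curve from an instance of the other. It has at most three handles, so it misses all but few of the $m$ curves of the first. This is impossible.

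Suppose next that the first certificate is of form (C3). Choose an instance of each certificate. If the second is also of form (C3), choose its gadget so that its span meets few spans of the first. This is possible because two families of at most $3m$ disjoint intervals have at most $6m$ intersecting pairs.

We can now find many gadgets of the first certificate whose spans avoid all ends of handles and all spans of joining chords in the two instances. We can also require that their bases lie in a single \emph{gap}, that is, an interval containing none of those ends. Number these gadgets from left to right. Let the $i$th have ends $a_i<b_i<a_i'<b_i'$, and long handles $a_ia_i'$ and $b_ib_i'$.

Consider a chord $pq$, named so that the cyclic order is $p$, the gap, $q$. For $i<j$, its \emph{$(i,j)$-detour} consists of the chords $pb_i$, $b_i'a_j$, $a_j'q$ and the long handles $b_ib_i'$, $a_ja_j'$. Suppose $pq$ belongs to a curve, and no other chord of that curve separates it from the gap. Then replacing $pq$ by its detour gives a curve of the same bias, by Lemmas \ref{lem:handles} and \ref{lem:basic}(2).

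\begin{claim}\label{cl:push}
Let $pq$ be a chord of a curve $X$ with a partner curve $X'$. Suppose no chord of $X$, and at most one chord of $X'$, separates $pq$ from the gap. Then taking a detour at $pq$ preserves the type of $X$.
\end{claim}

\begin{proof}[Proof of Claim]
If no chord separates, then $X'$ is still a partner. If $p'q'$ separates, replace it by the chords $p'a_i$, $a_i'b_j$, $b_j'q'$ and the long handles $a_ia_i'$, $b_jb_j'$. The resulting curve is unbalanced, and is a partner both before and after the detour.
\end{proof}

\begin{claim}\label{cl:cross}
Two crossing chords have disjoint detours.
\end{claim}

\begin{proof}[Proof of Claim]
Name the chords $pq$ and $p'q'$ so that the cyclic order is $p$, $p'$, the gap, $q$, $q'$. Take the $(2,3)$-detour of $pq$ and the $(1,2)$-detour of $p'q'$. They use different long handles, and none of their six chords cross.
\end{proof}

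For an unbalanced handle $x$ named in one of the two instances, let $\sigma(x)$ be the type of the $(i,j)$-detour of $[x]$. By Ramsey's theorem we may assume that it does not depend on $i,j$. If two such handles $x,y$ cross, then $\sigma(x)=\sigma(y)$ by Claim \ref{cl:cross}. If they do not, the same follows from Claim \ref{cl:push}. So $\sigma$ is constant.

An instance of form (S1) or (S2) has type $\sigma(x)$, by Claim \ref{cl:push}. Consider an instance of form (S3). Reversing the cyclic order if necessary, assume the gap does not lie between $g_2'$ and $x_2$. Claim \ref{cl:push} then applies to the chord $x_1g_1'$. This chord crosses the chord of $y$. The disjoint detours given by Claim \ref{cl:cross} both miss the chord $g_2'x_2$, so the instance has type $\sigma(y)$. Thus the two instances have the same type, a contradiction.
\end{proof}

\subsection{Euler's formula}

\begin{lemma}\label{lem:thick}
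For every $t$ there is an $m$ such that, if a diagram has $m$-certificates of form (C2) of both types, then $G$ has a mixed $t$-grid as a minor.
\end{lemma}

\begin{proof}
Suppose that for some $t$ there are counterexamples $G_1,G_2,\dots$ with $m\to\infty$. We first pass to a limit in which curves can be drawn freely.

In each $G_j$, thin the at most eight bundles until they are separate. Take a square, and mark unit intervals on its top side, with unit spaces around them, in the order of the intervals of the bundles. Identify the two intervals of each bundle, by a reflection if it is nested and by a translation if it is crossing. This gives a surface $\Sigma$ with boundary.

If $m$ is large in terms of an even number $n$, then $G_j$ has the grid of mesh $1/n$ on $\Sigma$ as a minor. To obtain it, keep suitable rows and columns of $W$, and contract $n+1$ handles from the middle of each bundle. The central handles give a bracelet of each type in this grid, with chords redrawn at integer depths. The redrawing preserves types, since the chords can be moved one at a time.

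Pass to a subsequence in which $\Sigma$ and these two bracelets are fixed and $G_j$ has mesh $1/j!$. By a \emph{curve} we now mean a simple closed curve in the interior of $\Sigma$, made of horizontal and vertical segments with rational ends. Each curve is a cycle in all but finitely many of the grids. There are countably many curves, so after a diagonal argument each is eventually always in $\Bb$, always in $\Ll$, or always in $\Ff$.

Every finite graph drawn with such segments thus has a proper tripartition, and with that tripartition it is a minor of almost all $G_j$. It suffices to draw a subdivision of a mixed $t$-grid.

Cap the boundary components of $\Sigma$ with discs, to obtain a closed surface $S$. All arcs below are drawn with rational horizontal and vertical segments, avoiding the caps. Choose an $\Ll$-bracelet $X,X'$ and an $\Ff$-bracelet $Y,Y'$ that meet transversally in as few points as possible. Their union is a connected $4$-regular graph on $S$, and each of the four curves has at least two vertices.

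\begin{claim}\label{cl:faces}
Every face is a disc with four sides, one on each curve.
\end{claim}

\begin{proof}[Proof of Claim]
No face is incident with two different edges of one curve, say $X$. Otherwise an arc across the face forms a theta with $X$. One of the other two curves of this theta is unbalanced. It misses $X'$ and has fewer crossings than $X$, contrary to our choice.

No face lies on both sides of an edge, since it would then be incident with two edges of the curve that crosses at an end of that edge. So each face has at most one side on each curve.

No boundary component of a face has just two sides. Suppose one does, with sides on $X$ and $Y$. Reroute $X$ along the far side of that edge of $Y$. The old and new arcs form a curve missing $X'$ and $Y'$, which is balanced. So the type is preserved, and two crossings disappear.

Sides alternate between the two bracelets, so each face has one boundary component, with four sides. Suppose a face is not a disc. Shrink it slightly and attach a small neighbourhood of its corner in $X\cap Y$. We get a surface $N$ with one boundary component that is not a disc and misses $X'\cup Y'$. It meets $X$ and $Y$ in two crossing arcs. Since $N$ has a handle or a crosscap, it contains two disjoint arcs with the same ends. By Lemma \ref{lem:basic}(1) and (2), substituting these preserves both types and removes a crossing.
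\end{proof}

If there are $v$ vertices, then there are $2v$ edges and $v$ faces. So $S$ has Euler characteristic zero, and is a torus or a Klein bottle. We show that $v=4$.

Suppose $S$ is a Klein bottle. Make each face a unit square, so that $S$ is flat and the four curves are geodesics. The glide reflections of the universal cover preserve the directions of both bracelets. So one bracelet, say $Y,Y'$, is parallel to the glide axes and the other is perpendicular to them. A two-sided closed geodesic parallel to the axes bounds a M\"obius band on each side. If $Y$ were two-sided, one of these bands would miss $Y'$, contrary to Claim \ref{cl:faces}. So $Y$, and likewise $Y'$, is the image of a glide axis. Each perpendicular closed geodesic crosses these once, so $v=4$.

Suppose $S$ is a torus. Every sufficiently small rectangle is balanced, by Lemma \ref{lem:basic}(1). So by Lemma \ref{lem:basic}(3), a close parallel copy of an unbalanced curve is a partner for it. Hence two curves of different types that cross $d$ times give two bracelets that cross $4d$ times.

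We may assume that $d=|X\cap Y|\le v/4$. Suppose $d\ge2$, and let $R$ be an arc of $Y$ between consecutive points of $X\cap Y$. Together with one of the arcs of $X$, it forms an unbalanced curve $Z$. A parallel copy of $Z$, on a suitable side, crosses $X$ at most once. Similarly, a parallel copy crosses $Y$ at most $d-1$ times. The type of $Z$ differs from that of $X$ or from that of $Y$, so we get two bracelets of different types with fewer than $v$ crossings. Hence $d=1$, and $v=4$ by minimality.

Subdividing each of the four faces into $t^2$ squares now gives a mixed $t$-grid.
\end{proof}

\section{Embedding the framework}\label{sec:embed}

\begin{theorem}\label{thm:embed}
Let $t$ be sufficiently large. If $G$ is simple and $4$-connected, and has a mixed $t$-grid on the surface $S$ as a minor, then $G$ embeds in $S$ so that all triangles are contractible and all contractible cycles are balanced.
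\end{theorem}

We need two standard results. A \emph{bridge} of a subgraph $T$ is an edge outside $T$ with both ends in $T$, or a component of $G-V(T)$ together with its edges to $T$. Its vertices in $T$ are its \emph{attachments}. If $T$ is a subdivision of a simple cubic graph, its subdivided edges are its \emph{segments}, and a bridge is \emph{local} if all its attachments lie on one segment.

First, if $G$ is simple and $3$-connected, then all local bridges can be eliminated by repeatedly rerouting a segment within the union of that segment and its local bridges \cite{JMM}.

Second, we use the two paths theorem \cite{Sey}. Suppose a graph $H$ with four terminals $s_1,s_2,t_1,t_2$ has no disjoint $s_1$--$t_1$ and $s_2$--$t_2$ paths. Then there are disjoint, pairwise non-adjacent sets $A_i$ of non-terminal vertices, each with at most three neighbours, such that deleting each $A_i$ and making its neighbourhood a clique gives a planar graph.

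\begin{proof}[Proof of Theorem \ref{thm:embed}]
By symmetry, assume that the line $x=0$ is in $\Ll$. Every face of the grid is balanced, by Lemma \ref{lem:basic}(1). So pushing a cycle across a face preserves its bias, and preserves its type if a partner is left untouched. In particular, all vertical lines are in $\Ll$.

Delete the edge from $(x,y)$ to $(x+1,y)$ whenever $x+y$ is odd. This leaves a cubic graph on $S$ with hexagonal faces, so $G$ contains a subdivision $T$ of it. We draw $T$ on $S$ accordingly, and measure distances in $S$.

By pushing the horizontal lines across faces, we see that $T$ has an $\Ff$-cycle $Y$ running along $y=0$. Likewise it has $\Ff$-cycles $Y'$, disjoint from $Y$, running near $y=t$. Over any prescribed range of $x$ of length $3t/2$, we may choose $Y'$ to follow any height within $t/5$ of $t$.

The union of a segment and its local bridges is balanced, by Lemma \ref{lem:basic}(1). So rerouting segments preserves the bracelets just described, and we may assume that $T$ has no local bridge.

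Take the annulus of $T$ between two vertical lines at distance $\lfloor3t/2\rfloor$. Remove a cycle $Y'$ as above, and trim pendant paths. We call the remaining wall $R$ a \emph{rectangle}. Any two points of $T$ lie in a common rectangle, at distance at least $t/20$ from its boundary.

Let $X$ be the middle vertical line of the annulus, and let $X'$ be a vertical line outside it. Then $R$ misses $X'\cup Y'$, contains $X\cap Y$, and meets each of $X$ and $Y$ in a path. Call the four ends of these paths the \emph{terminals}. Let $H_R$ be the union of $R$ and the bridges of $T$ whose attachments all lie in $R$.

\begin{claim}\label{cl:nocross}
The graph $H_R$ has no two disjoint paths, one joining the terminals on $X$ and one joining those on $Y$.
\end{claim}

\begin{proof}[Proof of Claim]
The graph $H_R$ misses $X'$ and $Y'$, so it is balanced. Substituting the two paths into $X$ and $Y$ would give disjoint unbalanced cycles, one with partner $X'$ and the other with partner $Y'$. These have different types, which is impossible.
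\end{proof}

It follows that two attachments of a bridge are at distance at most $20$. Otherwise, take a rectangle containing both far from its boundary. Route one path of Claim \ref{cl:nocross} through the wall between the two attachments. The other path can then pass over it by way of the bridge.

Let $f$ be a face of $T$, and choose $R$ with $f$ at distance at least $t/25$ from its boundary. Let $H_f\subseteq H_R$ consist of a subwall extending to distance about $100$ on every side of $f$, together with all bridges having an attachment on the boundary of $f$.

\begin{claim}
The graph $H_f$ is planar.
\end{claim}

\begin{proof}[Proof of Claim]
Apply the two paths theorem to $H_R$. It suffices to show that no set $A_i$ meets $H_f$. If one does, then there are a set $Z$ of at most three vertices and a component $K$ of $H_R-Z$ that meets $H_f$ and has no terminal.

Since $G-Z$ is connected, some vertex of $K$ is incident with an edge outside $H_R$. This vertex lies in $R$, at bounded distance from its boundary. Along a path in $K$ from $H_f$ to that vertex, consecutive visits to $T$ are at distance at most $20$. Since $t$ is large, $K$ contains a vertex of $R$ that is far from every vertex of $Z\cap V(R)$. One of the four terminals is also far from $Z\cap V(R)$. But deleting three vertices from a wall leaves all vertices far from them in one component. So $K$ contains a terminal, a contradiction.
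\end{proof}

A wall is a subdivision of a $3$-connected graph, so it has a unique embedding in the sphere. In a planar drawing of $H_f$, each bridge therefore lies in a face of the subwall. This is not the outer face, as the attachments are close to $f$. Since $f$ was arbitrary, every bridge of $T$ has all its attachments on one face of $T$. That face is unique, because two faces share at most one segment and no bridge is local.

The bridges belonging to $f$ are therefore all drawn inside $f$ in the drawing of $H_f$. Combining these drawings over all faces $f$ embeds $G$ in $S$.

Every face of this embedding lies within a face of $T$, so its boundary misses a cycle of each type and is balanced. By Lemma \ref{lem:basic}(3), all contractible cycles are balanced. Every edge of $G$ lies in the closure of a face of $T$, so every triangle has small diameter and is contractible.
\end{proof}

We can now prove the results stated in the first section.

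\begin{proof}[Proof of Theorem \ref{thm:trip}]
Choose $t$ as in Theorem \ref{thm:embed}, and then $k\ge5$ as in Theorem \ref{thm:grid}. Apply both theorems to the torso given by Lemma \ref{lem:torso}. Every unbalanced cycle of $G$ projects to an unbalanced cycle of the torso, and this is non-contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M=M(G,\Bb,\Ll,\Ff)$, and take $k$ from Theorem \ref{thm:trip}. If $G[X]$ has $u\ge1$ unbalanced components, then $r_F(X)-r_L(X)=u-1$. So by \eqref{eq:rank}, a set violating (1) has more than $k$ unbalanced components and no cycle in $\Ff$. It therefore contains $k$ disjoint cycles in $\Ll$. A set violating (2) has more than $k$ unbalanced components and a cycle in $\Ff$, so it contains $k$ disjoint cycles in $\Ff$. If both (1) and (2) fail, Theorem \ref{thm:trip} gives (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
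Suppose (1) and (2) fail. We may assume that $G$ has no isolated vertices. Then $G$ is connected \cite[Section 4.3]{BFS}, and $r(M)=|V(G)|$. Let $U$ be as in (3), and suppose $G-U$ has a component $K$. The set $A$ of edges with an end in $K$ is balanced, so it is not spanning and $r_M(A)\le|V(K)|+2$. Its complement has rank at most $r(M)-|V(K)|$. This contradicts vertical $4$-connectivity, so $U=V(G)$.

Cycles of length at most two are balanced and $M$ is simple, so $G$ is simple. Euler's formula now gives $|E(M)|\le3r(M)$.
\end{proof}

\end{document}
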